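\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}

\title[Generic identifiability in every characteristic]
{Nodal hypersurfaces and generic identifiability of symmetric tensors in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ev}{\varepsilon}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Over an algebraically closed field of any characteristic, we show that a general
symmetric tensor of order $d\ge 3$ and subgeneric rank $r$ has a unique
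decomposition. The exceptions are the three that occur over $\C$, and each has
two decompositions. We deduce this from a stronger fact: outside these cases, a
general hypersurface of degree $d$ that is singular at $r$ general points has an
ordinary double point at each of them. For cubics this is new also over $\C$,
where it completes the classification of weakly defective Veronese varieties and
answers a question of Chiantini, Ottaviani, and Vannieuwenhoven.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and let $V=K^{n+1}$, with $n\ge1$. We
write $D^dV\subset V^{\otimes d}$ for the space of symmetric tensors of order
$d$. Every $f\in D^dV$ can be written as
\begin{equation}\label{eq:dec}
f=\sum_{i=1}^r a_i^{\otimes d},\qquad a_i\in V.
\end{equation}
The least possible $r$ is the (symmetric) \emph{rank} of $f$. An expression of
this length, regarded as an unordered collection of tensors $a_i^{\otimes d}$, is
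a \emph{decomposition} of $f$, and $f$ is \emph{identifiable} if it has only one.
If $\chr K=0$ or $\chr K>d$, then symmetric tensors are the same as forms of
degree $d$, and \eqref{eq:dec} is the Waring decomposition. Put
\[
N_{d,n}=\dim D^dV=\binom{n+d}{d},\qquad r_{d,n}=\frac{N_{d,n}}{n+1},
\]
and call a positive integer $r$ \emph{subgeneric} if $r<r_{d,n}$.

For $d\ge3$, the interpolation theorem of Alexander and Hirschowitz \cite{AH}
shows that a general tensor of subgeneric rank has finitely many decompositions.
Their theorem holds in every characteristic. Chiantini, Ottaviani, and
Vannieuwenhoven \cite[Theorem 1.1]{COV} determined the number of decompositions
for $K=\C$. Our first result removes the hypothesis on the field.

\begin{thm}\label{thm:main}
Let $K$ have arbitrary characteristic, let $d\ge3$, and let $r<r_{d,n}$. A general
tensor of rank $r$ in $D^dV$ is identifiable, with the following exceptions:
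\begin{enumerate}
\item $(d,n,r)=(6,2,9)$;
\item $(d,n,r)=(4,3,8)$;
\item $(d,n,r)=(3,5,9)$.
\end{enumerate}
For these triples it has exactly two decompositions, in every characteristic.
\end{thm}

We call these three triples \emph{exceptional}. The geometric form of the complex
result, \cite[Theorem 1.2]{COV}, says that in the other cases the hypersurfaces
singular at $r$ general points have no further singular point \emph{in common}.
Our second result replaces this by a statement about a single hypersurface. A
\emph{node} is an ordinary double point, that is, a point of multiplicity two
whose projectivized tangent cone is a smooth quadric.

\begin{thm}\label{thm:main2}
Let $d\ge3$ and $r<r_{d,n}$. Let $F$ be general among the hypersurfaces of degree
$d$ in $\Pj^n$ that are singular at $r$ general points. If $(d,n,r)$ is not
exceptional, then
\begin{enumerate}[(i)]
\item each of the $r$ points is a node of $F$, in every characteristic;
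\item $F$ has no other singular point, provided that $\chr K\ne2$ or $n$ is even.
\end{enumerate}
If $(d,n,r)$ is exceptional, then $F$ is singular along an elliptic normal curve
through the $r$ points.
\end{thm}

Over $\C$, this says that the Veronese variety $v_d(\Pj^n)$ is not $r$-weakly
defective outside the exceptional cases. This notion is due to Chiantini and
Ciliberto \cite{CC1}; we index it by the number of points, as in \cite{COV}. The
complex statement was known for $n=2$, by Arbarello and Cornalba \cite{AC} (see
also \cite{CC2}), and for $d\ge4$, by Ballico \cite{Ba} and Mella \cite{Me}. For
cubics, Mella \cite[Theorem 4.1]{Me} treated the range
$r<r_{3,n}-\frac{n+2}{3}+1$. The introduction of \cite{COV} asks whether the list
of exceptions to it is complete also for $d=3$. Theorem \ref{thm:main2} gives a
positive answer. In characteristic two with $n$ odd we do not prove (ii); this
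part is not needed for Theorem \ref{thm:main}.

Since \cite{COV}, Galuppi and Mella \cite{GM} have settled identifiability in the
generic rank. Casarotti and Mella \cite{CM} and Massarenti and Mella \cite{MM}
have shown how to deduce identifiability from the nondefectivity of the next
secant variety. These results are proved over $\C$, and they do not describe the
singularities of a general cubic with the maximal number of assigned double
points. In positive characteristic, reduction from $\C$ gives the statements
above only outside a finite set of primes that depends on $(d,n,r)$. The theory
of contact loci relies on generic smoothness and biduality, and the base cases of
the induction in \cite{COV} are computer calculations. To our knowledge, neither
theorem was known in every characteristic.

The main work concerns cubics. We start from the configuration obtained by
iterating the specialization to subspaces of codimension three of Brambilla and
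Ottaviani \cite[Section 5]{BO}, which is also the basis of \cite{COV}. We show by
hand that it imposes independent conditions over every $K$. The new step is a
further degeneration, in which some trilinear terms of the cubic acquire a simple
pole. The residue can be computed, and it forces a tangent cone to be
nondegenerate. Higher degrees then follow by the differential Horace method of
Alexander and Hirschowitz. No computer calculation is used.

The paper is organized as follows. Section \ref{sec:exc} treats the exceptional
triples. Section \ref{sec:cubics} produces nodes on cubics, and section
\ref{sec:higher} does so for $d\ge4$. In section \ref{sec:proofs} we deduce the
two theorems, and draw consequences for the dual varieties of secant varieties
and for tensors over finite fields.

\section{The exceptional cases}\label{sec:exc}

We first fix some notation. We use the same letter for a point of
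$\Pj^n=\Pj(V)$ and for a vector representing it. The space $R_d$ of forms of
degree $d$ on $V$ is dual to $D^dV$, the tensor $a^{\otimes d}$ being evaluation
at $a$. A form $F$ is \emph{singular} at $a$ if $F(a)=0$ and $dF_a=0$. This
amounts to $n+1$ linear conditions, namely the value and the derivatives along a
complement of $a$. For $A=(a_1,\dots,a_r)$, let $\cL_d(A)\subset R_d$ be the
space of forms singular at all the $a_i$, and let $\langle A\rangle\subset D^dV$
be the span of the $a_i^{\otimes d}$. We say that $A$ is \emph{regular} (in
degree $d$) if $\cL_d(A)$ has codimension $r(n+1)$. This is an open condition.

The next theorem is stated in \cite{AH} over any infinite field; see also
\cite{Ch1,Ch2} and the introduction of \cite{BO}.

\begin{thm}[Alexander--Hirschowitz \cite{AH}]\label{thm:AH}
Let $d\ge3$, and let $A$ consist of $r$ general points of $\Pj^n$. Then
$\dim\cL_d(A)=\max\{0,N_{d,n}-r(n+1)\}$, unless $(d,n,r)$ is one of
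\[
(4,2,5),\quad(4,3,9),\quad(4,4,14),\quad(3,4,7).
\]
In particular, $A$ is regular if $r<r_{d,n}$.
\end{thm}

Let $\Sigma_r\subset D^dV$ be the closure of the set of sums \eqref{eq:dec}. It is
the cone over the secant variety $\sigma_r(v_d(\Pj^n))$. A constructible property
holds for general $f\in\Sigma_r$ if and only if it holds for general
$f\in\langle A\rangle$ with $A$ general. The following form of Terracini's lemma
needs no assumption on the characteristic.

\begin{lemma}\label{lem:terr}
Let $d\ge3$ and $r<r_{d,n}$, and let $\cU\subset(\Pj^n)^r$ be a dense open set of
regular tuples. A general $f\in\Sigma_r$ has rank $r$, all its decompositions are
supported on tuples $A\in\cU$, and the space $\cL_d(A)$ is the same for all of
them.
\end{lemma}
\begin{proof}
The set $X$ of tensors of rank one is smooth of dimension $n+1$, and its tangent
space at $a^{\otimes d}$ is $\cL_d(a)^\perp$. At a point supported on $A\in\cU$,
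the differential of the sum map $X^r\to\Sigma_r$ is therefore injective, with
image $\cL_d(A)^\perp$. Hence $\dim\Sigma_r=r(n+1)$. The sums of fewer than $r$
terms, and the sums supported outside $\cU$, form sets of smaller dimension. If
$f$ is a smooth point of $\Sigma_r$ outside these sets, then
$\cL_d(A)^\perp=T_f\Sigma_r$ for the support $A$ of any decomposition of $f$.
\end{proof}

Over $\C$ the exceptional cases are understood through the work of Coble
\cite{Co}, Chiantini and Ciliberto \cite[Proposition 5.2]{CC2}, and Ranestad and
Voisin \cite{RV}; see \cite[Section 2]{COV}. We check that the same geometry
persists over $K$.

\begin{prop}\label{prop:curve}
Let $(d,n,r)$ be exceptional and let $A$ be general. Then $A$ lies on a smooth
elliptic normal curve $C\subset\Pj^n$ that contains the common singular locus of
$\cL_d(A)$.
\end{prop}
\begin{proof}
Nine general points of $\Pj^2$ lie on a smooth cubic $G=0$, and
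$G^2\in\cL_6(A)$. Eight general points of $\Pj^3$ lie on a smooth intersection of
two quadrics $Q_1=Q_2=0$, and $Q_1^2,Q_2^2\in\cL_4(A)$. This settles $n=2,3$.

For $n=5$ we use the Gale transform, as Coble did. Let $P$ consist of nine
general points of $\Pj^2$. The cubic $C$ through $P$ is a general plane cubic.
Let $M$ be its hyperplane bundle, and put $M'=\cO_C(P)\otimes M^{-1}$, of degree
six. Evaluation at $P$ embeds $H^0(M)$ and $H^0(M')$ in $K^9$. Since
$M\otimes M'\cong\omega_C(P)$, the residue theorem shows that the two images are
orthogonal complements, for suitable trivializations at $P$. Up to scaling the
coordinates, the first image is a general subspace of dimension three, so the
second is a general subspace of dimension six. Thus $|M'|$ embeds $C$ as an
elliptic normal sextic through nine general points of $\Pj^5$.

It remains to find a cubic whose singular locus is this sextic. Restrict the
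determinant of $3\times3$ matrices to a general $\Pj^5\subset\Pj^8$. By Bertini's
theorem for linear sections, the resulting cubic is singular exactly along
$C'=\Pj^5\cap(\Pj^2\times\Pj^2)$, which is a smooth elliptic normal sextic. The
curve $C'$ is cut out by three general bilinear forms. Hence it projects
isomorphically onto the plane cubic defined by the determinant of a general
$3\times3$ matrix of linear forms. This is a general plane cubic, because every
Weierstrass equation can be written with linear forms $l_i,m_i$ as
\[
l_1l_2l_3+m_1m_2m_3=\det\begin{pmatrix}l_1&m_1&0\\0&l_2&m_2\\m_3&0&l_3\end{pmatrix}.
\]
So we may take $C'\cong C$. Any two line bundles of degree six on $C$ differ by a
translation, so the two sextics are projectively equivalent.
\end{proof}

\begin{prop}\label{prop:two}
Let $(d,n,r)$ be exceptional. A general $f\in\Sigma_r$ has exactly two
decompositions. With $A$ and $C$ as above, every member of $\cL_d(A)$ is singular
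along $C$.
\end{prop}
\begin{proof}
The bundle $L=\cO_C(d)$ has degree $d(n+1)=2r$, and $R_d\to H^0(L)$ is onto. By
Riemann--Roch, an effective divisor of degree at most $2r$ on $C$ imposes
independent conditions on $R_d$ if and only if it is not in $|L|$. As $A$ is
regular, it follows that $2A\not\sim L$. It also follows that if a tensor is a
combination, with nonzero coefficients, of the $d$th powers of two different sets
$B,B'\subset C$ of $r$ points, then $B$ and $B'$ are disjoint and $B+B'\sim L$.
Consequently no tensor has three such expressions, supported on $A,B,B'$, because
$A+B\sim A+B'\sim B+B'\sim L$ would give $2A\sim L$.

By Lemma \ref{lem:terr} and Proposition \ref{prop:curve}, all decompositions of a
general $f\in\langle A\rangle$ are supported on $C$. So there are at most two.
Conversely, a general $B\in|L(-A)|\cong\Pj^{r-1}$ is reduced and disjoint from
$A$, and the $d$th powers of $A\cup B$ form a minimal dependent set. Hence
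$\langle A\rangle\cap\langle B\rangle$ is spanned by a tensor $f_B$ with nonzero
coefficients on both sets. The map
$B\mapsto[f_B]\in\Pj\langle A\rangle\cong\Pj^{r-1}$ is injective by the first
paragraph, hence dominant. This gives the second decomposition. Finally,
$\cL_d(A)=\cL_d(B)$ for general $B$ by Lemma \ref{lem:terr}, and these divisors
cover a dense subset of $C$.
\end{proof}

\section{Cubics with the maximum number of general nodes}\label{sec:cubics}

Call a triple $(d,n,r)$ \emph{nodal} if there are a regular $r$-tuple $A$ and a
form $F\in\cL_d(A)$ that has a node at some point of $A$. The goal of this
section is the following result.

\begin{thm}\label{thm:cubics}
If $r<r_{3,n}$ and $(n,r)\ne(5,9)$, then $(3,n,r)$ is nodal.
\end{thm}

One node on one hypersurface is enough, for the following reason.

\begin{lemma}\label{lem:open}
Let $(d,n,r)$ be nodal. For general $A$, a general $F\in\cL_d(A)$ has a node at
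every point of $A$. Moreover, $(d,n,r')$ is nodal for $1\le r'\le r$.
\end{lemma}
\begin{proof}
The variety
\begin{equation}\label{eq:inc}
\cI=\{(A,F): A\text{ regular},\ F\in\cL_d(A)\}
\end{equation}
is a vector bundle over an open subset of $(\Pj^n)^r$. It is smooth and
irreducible of dimension $N_{d,n}-r$. Having a node at $a_i$ is an open condition
on $\cI$, and the symmetric group permutes these $r$ conditions. This proves the
first claim. For the second, forget some points.
\end{proof}

A quadratic form is \emph{nondegenerate} if it vanishes on no nonzero vector in
the radical of its polar bilinear form, that is, if it defines a smooth quadric.
If $\chr K\neq2$ or the dimension is even, this means that the polar form is
nondegenerate. So the orthogonal sum of two nondegenerate forms is nondegenerate
when one of them has even dimension. If a cubic $F$ is singular at $o$, its
tangent cone there is the directional derivative $\partial_oF$, regarded as a
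quadratic form on $V/Ko$. We write $\cO=K[t]_{(t)}$.

\begin{lemma}\label{lem:scale}
Let $E'$ and $E''$ be vector spaces, at least one of even dimension. Let $Q_t$ be
a quadratic form on $E'\oplus E''$ and $P_t$ one on $E''$, both with coefficients
in $\cO$. If $Q_0|_{E'}$ and $P_0$ are nondegenerate, then $Q_t+t^{-1}P_t$ is
nondegenerate for general $t$.
\end{lemma}
\begin{proof}
Put $t=\tau^2$ and substitute $(x',\tau x'')$ for $(x',x'')$. The resulting form
is regular at $\tau=0$, where it is the orthogonal sum of $Q_0|_{E'}$ and $P_0$.
\end{proof}

In section \ref{sec:block} we construct regular configurations with the largest
subgeneric number of points. Section \ref{sec:base} handles $n\le6$, and section
\ref{sec:step} contains the induction.

\subsection{Block configurations}\label{sec:block}
Write $n+1=v+3m$ with $v\in\{2,3,4\}$, and fix a decomposition
\[
V=V_0\oplus V_1\oplus\dots\oplus V_m,\qquad \dim V_0=v,\quad \dim V_i=3\ \ (i\ge1).
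\]
For $J\subset\{0,\dots,m\}$ put $V_J=\bigoplus_{j\in J}V_j$. Set $k_2=1$,
$k_3=3$, and $k_4=4$. A \emph{block configuration} consists of
\begin{itemize}
\item $k_v$ points in $V_0$, and three points in $V_i$ for each $i\ge1$;
\item $v$ points in $V_0\oplus V_i$ for each $i\ge1$;
\item three points in $V_i\oplus V_j$ for each $1\le i<j\le m$.
\end{itemize}
We call the points of the last two kinds \emph{mixed}.

Decompose a cubic as $F=\sum_JF_J$, where the monomials of $F_J$ involve exactly
the blocks $V_j$ with $j\in J$. Here $1\le|J|\le3$. The cubic is singular at a
point $p$ assigned to $V_I$ if and only if $F|_{V_I}$ is singular at $p$ and
$dF_p|_{V_k}=0$ for all $k\notin I$. We give the first conditions the \emph{type}
$I$, and the others the type $I\cup\{k\}$. A condition of type $J$ involves only
the $F_{J'}$ with $J'\subset J$, so the whole system is block triangular. Let
$\ev_J$ be its diagonal block, that is, the linear map that evaluates the
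conditions of type $J$ on $F_J$. It depends only on the points assigned to
subspaces of $V_J$.

We will show that all the $\ev_J$ are surjective for a general configuration. If
$|J|=1$, we may take the points to be coordinate points. The conditions are then
the coefficients of distinct monomials, so $\ev_J$ is surjective. Its kernel has
dimension $2,1,4$ for a block of dimension $2,3,4$. If $|J|\ge2$, we may assume
that $0\in J$, since otherwise a block of dimension three can play the role of
$V_0$. Below, $e_1,\dots,e_v$ is a basis of $V_0$ with dual coordinates
$x_1,\dots,x_v$, and the indices $a,b$ are taken modulo $v$.

\begin{lemma}\label{lem:pair}
Let $f_1,f_2,f_3,y_1,\dots,y_v\in V_1$ and $\lambda\in K$ be general. Take the
points $e_a+\lambda e_{a+1}$, $1\le a\le k_v$, in $V_0$, the points $f_1,f_2,f_3$
in $V_1$, and the mixed points $e_a+y_a$, $1\le a\le v$. Then $\ev_{\{0,1\}}$ is
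surjective, with kernel of dimension $2,0,2$ for $v=2,3,4$.
\end{lemma}
\begin{proof}
The source has dimension $3\binom{v+1}{2}+6v$, and there are $3k_v+3v+v(v+3)$
conditions. The difference is $2,0,2$, so it suffices to bound the kernel. Write
an element of the kernel as
\[
\sum_{a\le b}x_ax_b\,l_{ab}+\sum_ax_a\,q_a,
\]
with linear forms $l_{ab}=l_{ba}$ and quadratic forms $q_a$ on $V_1$. The
conditions at $f_k$ say that $q_a(f_k)=0$. At $e_a+y_a$, the value is
$l_{aa}(y_a)+q_a(y_a)$ and the derivative in $x_a$ is $2l_{aa}(y_a)+q_a(y_a)$.
Together with the other derivatives, this gives
\begin{equation}\label{eq:pair1}
l_{aa}(y_a)=q_a(y_a)=0,\qquad l_{aa}=-(dq_a)_{y_a},\qquad
l_{ab}(y_a)=-q_b(y_a)\quad(b\ne a).
\end{equation}
For $a\le k_v$ and $b=a+1$, the condition at $e_a+\lambda e_b$ is
\begin{equation}\label{eq:pair2}
l_{aa}+\lambda l_{ab}+\lambda^2l_{bb}=0.
\end{equation}
Evaluating \eqref{eq:pair2} at $y_b$ and at $y_a$ and using \eqref{eq:pair1}, we
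get
\[
(dq_a)_{y_a}(y_b)+\lambda q_a(y_b)=0,\qquad q_b(y_a)+\lambda(dq_b)_{y_b}(y_a)=0.
\]
In other words, both $q_a$ and $q_b$ vanish at $y_a+\lambda y_b$.

If $v=2$, each of the conics $q_1,q_2$ passes through five general points, and
they determine all the $l_{ab}$. So the kernel has dimension at most two. If
$v\ge3$, then $q_a$ vanishes at the six general points
\[
f_1,\quad f_2,\quad f_3,\quad y_a,\quad y_a+\lambda y_{a+1},\quad y_{a-1}+\lambda y_a.
\]
Hence $q_a=0$, and then $l_{aa}=l_{a,a+1}=0$ for all $a$. For $v=3$ the kernel is
zero. For $v=4$ there remain $l_{13}$, which vanishes at $y_1,y_3$, and $l_{24}$,
which vanishes at $y_2,y_4$.
\end{proof}

Next let $J=\{0,1,2\}$. Then $F_J$ is a trilinear form $T$ on
$V_0\times V_1\times V_2$. Denote the mixed points by
$u_a+y_a\in V_0\oplus V_1$, $u_a'+z_a\in V_0\oplus V_2$, and
$\eta_k+\zeta_k\in V_1\oplus V_2$. The map $\ev_J$ sends $T$ to the linear forms
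\begin{equation}\label{eq:tri}
\alpha_a=T(u_a,y_a,\cdot),\qquad \alpha_a'=T(u'_a,\cdot,z_a),\qquad
\gamma_k=T(\cdot,\eta_k,\zeta_k).
\end{equation}
Its source and target both have dimension $9v$. Let $y_a,z_a,\eta_k,\zeta_k$ be
general. Three general points of $\Pj(V_1/Ky_a)\times\Pj(V_2/Kz_a)$ lie on a
unique curve of type $(1,1)$, which is general. So, up to a scalar, there is a
unique nonzero bilinear form $\beta_a$ on $V_1\times V_2$ with
\[
\beta_a(y_a,\cdot)=0,\qquad\beta_a(\cdot,z_a)=0,\qquad\beta_a(\eta_k,\zeta_k)=0\quad(k=1,2,3),
\]
and it has rank two. Since $v\ge2$, the form $\beta_{a+1}$ does not depend on
$y_a,z_a$. Hence $\beta_{a+1}(y_a,z_a)\ne0$.

\begin{lemma}\label{lem:triple}
Let $c\ne c'$ be scalars, and put $u_a=e_a+tc\,e_{a+1}$ and
$u_a'=e_a+tc'e_{a+1}$.
\begin{enumerate}[(i)]
\item The map $\ev_{\{0,1,2\}}$ is bijective over $K(t)$.
\item Let $T$ be defined over $K(t)$, and suppose that the forms \eqref{eq:tri}
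have coefficients in $\cO$. Let $\omega_a$ be the value of
$\alpha_a(z_a)-\alpha'_a(y_a)$ at $t=0$. Then $tT$ has coefficients in $\cO$, and
\[
(tT)|_{t=0}=\sum_a\mu_ax_a\beta_a,\qquad\text{where}\quad
\mu_{a+1}=\frac{\omega_a}{(c-c')\,\beta_{a+1}(y_a,z_a)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
At $t=0$, the kernel of $\ev_{\{0,1,2\}}$ consists of the forms
$\sum_a\mu_ax_a\beta_a$. Such a form takes the value
$\mu_{a+1}\beta_{a+1}(y_a,z_a)$ at $(e_{a+1},y_a,z_a)$, so it is determined by
these $v$ values. On the other hand, every $T$ satisfies
\begin{equation}\label{eq:key}
\alpha_a(z_a)-\alpha'_a(y_a)=t(c-c')\,T(e_{a+1},y_a,z_a).
\end{equation}
Suppose that $T\ne0$ lies in the kernel over $K(t)$, or that $T$ is as in (ii)
and has a pole of order at least two. In both cases, the leading Laurent
coefficient of $T$ lies in the kernel at $t=0$. By \eqref{eq:key}, it vanishes at
every $(e_{a+1},y_a,z_a)$. So it is zero, which is absurd. This proves (i) and the
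regularity of $tT$. Now $(tT)|_{t=0}$ lies in the kernel at $t=0$, and
\eqref{eq:key} gives its coefficients.
\end{proof}

\begin{prop}\label{prop:block}
Let $A$ be a general block configuration. All the maps $\ev_J$ are surjective,
$A$ is regular, and its number of points is the largest integer below $r_{3,n}$.
\end{prop}
\begin{proof}
Surjectivity is an open condition, so it follows from the two lemmas. By
triangularity $A$ is regular, and $\dim\cL_3(A)=\sum_J\dim\ker\ev_J$. This sum is
$v+3m=n+1$ if $v=2,4$, and $1+m$ if $v=3$. So the number $r$ of points satisfies
$1\le N_{3,n}-r(n+1)\le n+1$.
\end{proof}

Whenever all the $\ev_J$ are surjective, we can construct members of $\cL_3(A)$
by solving for the $F_J$ in order of increasing $|J|$. In particular, a cubic on
$V_I$ that is singular at the points assigned to subspaces of $V_I$ extends to a
member of $\cL_3(A)$.

\subsection{Proof of Theorem \ref{thm:cubics} for $n\le6$}\label{sec:base}
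By Lemma \ref{lem:open} it suffices to treat the largest admissible $r$, which is
$1,3,4,6,8,11$ for $n=1,\dots,6$.

For $n=1,2,3$, take the first $r$ coordinate points and the cubics $x_0x_1^2$,
$x_0x_1x_2$, and $x_0(x_1x_2+x_1x_3+x_2x_3)$. Each has a node at the first point.

For $n=4$, six general points are projectively equivalent to the images of the
standard basis in $K^6/K(1,\dots,1)$. The cubic
\[
(z_1-z_2)(z_3-z_4)(z_5-z_6)+(z_1-z_3)(z_2-z_5)(z_4-z_6)
\]
is singular at all of them. Its tangent cone at the first point is
$(z_3-z_4)(z_5-z_6)+(z_2-z_5)(z_4-z_6)$. The four linear factors are independent,
so this cone is nondegenerate.

For $n=5$, take a general block configuration $A$ and a point $o$ of $A$ in
$V_0$. There is an $F\in\cL_3(A)$ whose restriction to $V_0$ is the triangle on
the three points of $V_0$. Discard one mixed point, and call the other two
$u_1+y_1$ and $u_2+y_2$. Let $l\neq0$ be a linear form on $V_0$ vanishing at
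$u_1,u_2$. Let $q$ be the smooth conic in $\Pj(V_1)$ through $y_1,y_2$ and the
three points of $A$ in $V_1$. The cubic $lq$ is singular at the eight remaining
points, and its tangent cone at $o$ is $l(o)q$, with $l(o)\ne0$. By Lemma
\ref{lem:scale}, applied to $E'=V_0/Ko$ and $E''=V_1$, the cubic $F+t^{-1}lq$ has
a node at $o$ for general $t$.

For $n=6$, take the configuration $A$ of Lemma \ref{lem:pair} with $v=4$. The four
points $e_a+\lambda e_{a+1}$ form a basis of $V_0$, so all the $\ev_J$ are
surjective and $A$ is regular. Choose $F\in\cL_3(A)$ whose restriction to $V_1$
is the triangle on $f_1,f_2,f_3$. Let $l_{13}$ and $l_{24}$ be equations in
$\Pj(V_1)$ of the lines $y_1y_3$ and $y_2y_4$. Then
\[
G=x_1x_3\,l_{13}+x_2x_4\,l_{24}
\]
lies in $\cL_3(A)$, because two factors of each summand vanish at each point of
$A$. Its tangent cone at $f_1$ is $l_{13}(f_1)x_1x_3+l_{24}(f_1)x_2x_4$, a
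nondegenerate form on $V_0$. By Lemma \ref{lem:scale}, applied to $E'=V_1/Kf_1$
and $E''=V_0$, the cubic $F+t^{-1}G$ has a node at $f_1$ for general $t$.\qed

\subsection{Proof of Theorem \ref{thm:cubics} by induction on codimension $6$ and $9$}
\label{sec:step}
Let $(\mathrm{B}_n)$ be the following statement: for a general block
configuration $A$ in $\Pj^n$, some member of $\cL_3(A)$ has a node at the first
point $o$ of $A$ in $V_0$. As in Lemma \ref{lem:open}, it is enough to check this
for one regular block configuration.

\begin{prop}\label{prop:step}
The statement $(\mathrm{B}_n)$ implies $(\mathrm{B}_{n+6})$. If $n$ is even, it
also implies $(\mathrm{B}_{n+9})$.
\end{prop}
\begin{proof}
Let $g=2$ or $g=3$, respectively. We work in $V=W\oplus E$, where
$E=V_1\oplus\dots\oplus V_g$ and $W$ is the sum of $V_0$ and the remaining
blocks. Thus $\dim W=n+1$. In this proof, $i$ and $j$ range over $1,\dots,g$.

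\emph{The degeneration.} Fix distinct scalars $c_1,\dots,c_g$. Let $A_t$ be the
block configuration whose mixed points in $V_0\oplus V_i$ are
\[
e_a+tc_ie_{a+1}+y_{ia},\qquad a=1,\dots,v.
\]
All the other points, the vectors $y_{ia}\in V_i$, and the basis $e_1,\dots,e_v$
of $V_0$ are general, chosen in this order, and independent of $t$. If $|J|\le3$
and $J$ is not of the form $\{0,i,j\}$ with $i<j$, then the points that enter
$\ev_J$ are general even at $t=0$. So $\ev_J$ is surjective over $\cO$. The maps
$\ev_{\{0,i,j\}}$ are bijective over $K(t)$ by Lemma \ref{lem:triple}. Hence
$A_t$ is regular for general $t$.

We now construct $F\in\cL_3(A_t)$ over $K(t)$. By $(\mathrm{B}_n)$, we can choose
$F|_W$ singular at the points in $W$ and with a node at $o$. Choose $F|_E$
singular at the points in $E$ and nonzero on each $V_i$. These choices do not
involve $t$, the $y_{ia}$, or the $e_a$. In particular,
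\begin{equation}\label{eq:nonzero}
F(y_{ia}-y_{ja})\ne0\qquad\text{for all $a$ and all $i<j$}.
\end{equation}
Solve for the remaining $F_J$ in order of increasing $|J|$. They can all be taken
with coefficients in $\cO$, except for the trilinear forms
$T^{ij}=F_{\{0,i,j\}}$. So $F=F'+\sum_{i<j}T^{ij}$, with $F'$ defined over $\cO$.

\emph{The residues.} Fix $i<j$. The forms \eqref{eq:tri} attached to $T^{ij}$ are
the negatives of the corresponding derivatives of $F'$, so Lemma
\ref{lem:triple}(ii) applies. To compute $\omega_a$, set $t=0$, and put
$p=e_a+y_{ia}$ and $p'=e_a+y_{ja}$. The restriction of $F'$ to $V_0\oplus V_i$ is
singular at $p$, and its restriction to $V_0\oplus V_j$ is singular at $p'$.
Expanding the cubic $F'$ along the line $pp'$ gives
\begin{align*}
F(y_{ia}-y_{ja})=F'(p-p')&=F'(p)-dF'_p(p')+dF'_{p'}(p)-F'(p')\\
&=-dF'_p(y_{ja})+dF'_{p'}(y_{ia})=\omega_a.
\end{align*}
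Therefore $(tT^{ij})|_{t=0}=\sum_a\mu^{ij}_ax_a\beta^{ij}_a$, and every
$\mu_a^{ij}$ is nonzero by \eqref{eq:nonzero}. The bilinear forms
$\mu_a^{ij}\beta_a^{ij}$ on $V_i\times V_j$ depend only on the scalars $c_i$ and
on the data chosen in $E$.

It follows that $\partial_oF=Q_t+t^{-1}P_t$, where $Q_t=\partial_oF'$, the form
$P_t$ on $E$ is defined over $\cO$, and
\[
P_0=\sum_ax_a(o)\,\Omega_a,\qquad \Omega_a=\sum_{i<j}\mu_a^{ij}\beta_a^{ij}.
\]
The restriction of $Q_0$ to $W/Ko$ is nondegenerate, and one of
$\dim(W/Ko)=n$ and $\dim E=3g$ is even. By Lemma \ref{lem:scale}, it suffices to
prove that $P_0$ is nondegenerate. The basis $e_1,\dots,e_v$ was chosen last, so
the coefficients $x_a(o)$ are general with respect to the $\Omega_a$. It is thus
enough to find one nondegenerate combination of $\Omega_1$ and $\Omega_2$.

\emph{Nondegeneracy.} Let $E'\subset E$ be spanned by $y_{11},\dots,y_{g1}$. In
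this basis,
\[
\Omega_2|_{E'}=\sum_{i<j}\mu_2^{ij}\beta_2^{ij}(y_{i1},y_{j1})\,s_is_j,
\]
and all the coefficients are nonzero. For $g=2$ this defines two distinct points,
and for $g=3$ an irreducible conic. So $\Omega_2|_{E'}$ is nondegenerate.

The form $\Omega_1$ is pulled back from $E/E'=\bigoplus_iV_i/Ky_{i1}$, of
dimension $2g$. We claim that it is nondegenerate there. For $g=2$ this holds
because $\beta_1^{12}$ has rank two. For $g=3$, write it with column vectors
$\xi_i\in K^2$ and invertible matrices $M_1,M_2,M_3$ as
\begin{multline*}
\xi_1^TM_1\xi_2+\xi_1^TM_2\xi_3+\xi_3^TM_3\xi_2\\
=(\xi_1^T+\xi_3^TM_3M_1^{-1})\,M_1\,(\xi_2+M_1^{-1}M_2\xi_3)
-\xi_3^TM_3M_1^{-1}M_2\,\xi_3 .
\end{multline*}
The mixed points in the three spaces $V_i\oplus V_j$ are general and independent
of one another. Hence $(M_1,M_2,M_3)$ is a general triple, up to three nonzero
scalars. The last term is therefore a nondegenerate binary form, and the claim
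follows. By Lemma \ref{lem:scale}, applied to $E'$ and a complement, a general
combination of $\Omega_1$ and $\Omega_2$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubics}]
For $n\le6$ we have $m\le1$, and a general tuple of the appropriate length is
projectively equivalent to a block configuration. Indeed, if $m=1$, take for
$V_1$ the span of three of the points, and for $V_0$ a complement containing
$k_v$ others. So section \ref{sec:base} and Lemma \ref{lem:open} give
$(\mathrm{B}_n)$ for $n=1,2,3,4,6$. By Proposition \ref{prop:step},
$(\mathrm{B}_2)$ implies $(\mathrm{B}_{11})$, and then $(\mathrm{B}_n)$ follows
for all $n\ne5$ in steps of six. Proposition \ref{prop:block} and Lemma
\ref{lem:open} give the theorem for these $n$. The case $n=5$ was proved in
section \ref{sec:base}.
\end{proof}

\section{Hypersurfaces of higher degree}\label{sec:higher}

\begin{thm}\label{thm:nodal}
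If $d\ge3$, $r<r_{d,n}$, and $(d,n,r)$ is not exceptional, then $(d,n,r)$ is nodal.
\end{thm}

We degenerate the hypersurface to the union of a hyperplane and a hypersurface of
degree $d-1$, keeping one node off the hyperplane. Over $\C$, an induction of
this kind was used by Mella \cite{Me}; see also \cite{Ba}. The limit below is the
one from the differential Horace method \cite{AH,Ch1}. We include the computation
because we need the limiting linear system, and not just its dimension.

\begin{lemma}\label{lem:horace}
Let $n\ge2$ and $r=s+u+e$, with $s\ge1$, $u\ge0$, and $0\le e\le n$. Put
\[
\rho=N_{d,n}-r(n+1),\qquad \delta=N_{d,n-1}-un-e,
\]
and assume that $e=0$ or $\delta=0$. Suppose that
\begin{enumerate}[(a)]
\item $u$ general points of $\Pj^{n-1}$ are regular in degree $d$;
\item $(d-1,n,r-u)$ is nodal;
\item $\dim\cL_{d-2}(S)<\rho-\delta$ for a set $S$ of $s$ general points of $\Pj^n$.
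\end{enumerate}
Then $(d,n,r)$ is nodal.
\end{lemma}
\begin{proof}
Let $H=\{x_0=0\}$, fix $o\in S$, and choose general points $q_1,\dots,q_e\in H$.
Let $\cM$ be the space of those $G\in\cL_{d-1}(S)$ for which $G|_H$ is singular
at all the $q_j$. Since $e\le n$, the tuple $(S,q_1,\dots,q_e)$ is general up to a
projectivity. By (b) and Lemma \ref{lem:open}, some member of $\cM$ has a node at
$o$, and
\begin{equation}\label{eq:dimM}
\dim\cM=N_{d-1,n}-s(n+1)-en=u+\rho-\delta.
\end{equation}
By (c), the restriction of $\cM$ to $H$ has dimension at least $u+1$.

Impose vanishing at general points $p_1,\dots,p_u\in H$, one at a time. Before
each step, the members without a node at $o$ form a proper closed subset, which
contains only finitely many hyperplanes. The restriction to $H$ has dimension at
least two, so the hyperplane of members vanishing at $p_i$ varies with $p_i$.
Hence a member with a node at $o$ survives. We obtain a space $\cM'$ of dimension
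$\rho-\delta$ that contains such a member.

Suppose that $e=0$, and let $A=(S,p_1,\dots,p_u)$. Restriction of $\cL_d(A)$ to
$H$ has kernel $x_0\cM'$, and its image has dimension at most $\delta$ by (a). So
$A$ is regular, and we are done.

Suppose that $\delta=0$. Put $w=(1,0,\dots,0)$, and let $A_t$ consist of $S$, the
$p_i$, and the points $q_j+tw$. Let $F\in\cL_d(A_t)$ have coefficients in $\cO$,
and write $F=x_0G+P(x_1,\dots,x_n)$. The form $P$ is singular at the $p_i$. The
polynomial $F(q_j+\xi w)\in\cO[\xi]$ is divisible by $(\xi-t)^2$, so
$P(q_j)\in t^2\cO$. By (a) and $\delta=0$, singularity at the $p_i$ and vanishing
at the $q_j$ form an invertible linear system for $P$, with coefficients in $K$.
Hence $P\equiv0 \pmod{t^2}$. At $q_j+tw$ we have
\[
tG+P=0,\qquad t\,\partial_kG+\partial_kP=0\quad(1\le k\le n).
\]
Dividing by $t$, we see that $G_0=G|_{t=0}$ restricts on $H$ to a form singular
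at $q_j$. Moreover $G(p_i)=\partial_0F(p_i)=0$, and $F|_{t=0}=x_0G_0$ is singular
on $S$. Thus $G_0\in\cM'$.

The limit of $\cL_d(A_t)$ at $t=0$ is therefore contained in $x_0\cM'$, which has
dimension $\rho$. So $A_t$ is regular for general $t$, and the limit equals
$x_0\cM'$. A member of the limit with a node at $o$ deforms to a member of
$\cL_d(A_t)$ with a node at $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
For $n=1$, take a binary form with $r$ double roots and $d-2r$ simple roots. For
$n\ge2$ we use induction on $d$, starting from Theorem \ref{thm:cubics}. Let
$d\ge4$. By Lemma \ref{lem:open}, we may take for $r$ the largest subgeneric
value that is not exceptional. Then $1\le\rho\le n+1$, except that $\rho=4$ for
$(d,n)=(6,2)$ and $\rho=7$ for $(d,n)=(4,3)$.

For $d=4$ and $n\le10$, use the values in Table \ref{tab}. Condition (a) holds by
Theorem \ref{thm:AH}, and (b) by Theorem \ref{thm:cubics}. The space $\cL_2(S)$
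has dimension one if $s=n$ and is zero if $s>n$, which gives (c).

\begin{table}[ht]
\caption{Parameters for Lemma \ref{lem:horace} when $d=4$ and $n\le10$.}\label{tab}
\begin{tabular}{cccccccccc}
\toprule
$n$      &2&3&4&5&6&7&8&9&10\\
\midrule
$r$      &4&7&13&20&29&41&54&71&90\\
$u$      &2&4&8&13&21&30&41&55&71\\
$e$      &0&0&0&0&0&0&2&0&5\\
$s$      &2&3&5&7&8&11&11&16&14\\
$\rho$   &3&7&5&6&7&2&9&5&11\\
$\delta$ &1&3&3&5&0&0&0&0&0\\
\bottomrule
\end{tabular}
\end{table}

In all other cases, define $u$ and $e$ by $N_{d,n-1}=un+e$ with $0\le e<n$. Then
$\delta=0$, and (a) holds by Theorem \ref{thm:AH}. We will use the inequality
$N_{4,n-1}\ge\frac54n^2$, valid for $n\ge2$. It gives $u\ge n>e$. By the second
equality in \eqref{eq:dimM}, which is purely numerical,
\[
(r-u)(n+1)=N_{d-1,n}-(u+\rho-e)<N_{d-1,n}.
\]
The triple $(d-1,n,r-u)$ is not exceptional, since $r-u=7$ for $(d,n)=(7,2)$ and
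$r-u=6$ for $(d,n)=(5,3)$. So (b) holds by induction once we know that $s\ge1$.
It remains to check this and (c).

If $d=4$ and $n\ge11$, both follow from
\[
s\ge(r_{4,n}-1)-r_{4,n-1}-(n-1)=\frac{(n+2)(n+3)}{8}-n>n.
\]
If $d\ge5$, then
$e(n+1)<n^2\le\frac45N_{4,n-1}\le\frac{d-1}{d}N_{d-1,n-1}$. Therefore
\[
n(u+en)=N_{d,n-1}+e(n^2-1)<N_{d,n-1}+\frac{(n-1)(d-1)}{d}N_{d-1,n-1}=nN_{d-1,n-1}.
\]
Using the same equality in \eqref{eq:dimM}, we get
\[
N_{d-2,n}-s(n+1)=\rho+u+en-N_{d-1,n-1}<\rho.
\]
As $\rho\le n+2\le N_{d-2,n}$, this shows that $s\ge1$. It also gives (c) by
Theorem \ref{thm:AH}. Indeed, for $(d,n)=(6,2),(6,3),(6,4),(5,4)$ we have
$s=4,10,20,11$, so $(d-2,n,s)$ is never one of the four triples excluded there.
\end{proof}

\section{Identifiability and dual varieties}\label{sec:proofs}

Proposition \ref{prop:two} proves Theorems \ref{thm:main} and \ref{thm:main2} for
the exceptional triples. In this section we assume that $d\ge3$, that
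$r<r_{d,n}$, and that $(d,n,r)$ is not exceptional.

\subsection{Proofs of the main theorems}
Over $\C$, one could now conclude with the results of \cite{CC1,CC2} on contact
loci. We follow the same idea, with an elementary lemma in place of the tools
that require characteristic zero.

\begin{lemma}\label{lem:jets}
Let $A$ consist of $r$ general points, and let $b\notin A$ be any point. The forms
of degree $d$ that vanish on $A$ surject onto
$\cO_{\Pj^n}(d)\otimes\cO_{\Pj^n,b}/\mathfrak m_b^2$. In particular,
$b^{\otimes d}\notin\langle A\rangle$.
\end{lemma}
\begin{proof}
For $n=1$ this follows from $r+2\le d+1$. Let $n\ge2$, and suppose that the claim
fails. Then some nonzero functional $G\mapsto\mu G(b)+dG_b(w)$ on $R_d$ equals
$G\mapsto\sum_i\lambda_iG(a_i)$. It depends only on the restriction of $G$ to a
line $\Lambda$ through $b$. Let $l$ be a linear form that vanishes on $\Lambda$
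and at no point of $A\setminus\Lambda$. Since $r<r_{d,n}\le N_{d-1,n}$, the points
of $A$ impose independent conditions on $R_{d-1}$. Taking $G\in lR_{d-1}$, we find
that $\lambda_i=0$ for all $a_i\notin\Lambda$. At most two points of $A$ lie on
$\Lambda$. So a subscheme of $\Lambda$ of length at most four imposes dependent
conditions in degree $d\ge3$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Part (i) follows from Theorem \ref{thm:nodal} and Lemma \ref{lem:open}.

For (ii), let $\cI^\circ$ be a dense open subset of the variety \eqref{eq:inc} on
which all the $a_i$ are nodes and Lemma \ref{lem:jets} holds. In affine
coordinates, the tangent space to $\cI^\circ$ at $(A,F)$ consists of the tuples
$(w_1,\dots,w_r,G)$ with
\[
G(a_i)=0,\qquad dG_{a_i}+\operatorname{Hess}_{a_i}(F)\,w_i=0\qquad(1\le i\le r).
\]
If $\chr K\ne2$ or $n$ is even, the Hessians are invertible. Hence every $G$ that
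vanishes on $A$ occurs in a tangent vector. Consider the triples
$(A,F,b)\in\cI^\circ\times\Pj^n$ such that $b\notin A$ and $F$ is singular at $b$.
They are locally defined by $n+1$ equations, whose differentials are independent
by Lemma \ref{lem:jets}. So they form a set of dimension at most $\dim\cI-1$,
which cannot dominate $\cI$.
\end{proof}

\begin{rem}
If $\chr K=2$ and $n$ is odd, the Hessian at a node is alternating and has a
kernel of dimension one. The proof of (ii) then breaks down. For odd $n\ge3$, we
do not know whether further singular points can occur in characteristic two.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cU$ be the set of regular tuples $B$ such that some member of $\cL_d(B)$
has a node at every point of $B$. It is open and dense by Theorem
\ref{thm:main2}(i). A node is an isolated singular point in every characteristic,
since blowing it up makes the hypersurface smooth along the exceptional divisor.
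So the points of any $B\in\cU$ are isolated in the common singular locus of
$\cL_d(B)$.

Fix a general $A$, and suppose that a general $f\in\langle A\rangle$ has a second
decomposition. The $a_i^{\otimes d}$ are linearly independent, so its support $B$
differs from $A$ as a set. By Lemma \ref{lem:terr}, we have $B\in\cU$ and
$\cL_d(B)=\cL_d(A)$. Thus $B$ consists of isolated points of the common singular
locus of $\cL_d(A)$. This leaves finitely many possibilities for $B$,
independently of $f$. For one of them $\langle A\rangle\subset\langle B\rangle$,
and the two spaces are equal because they have the same dimension. A point of
$B\setminus A$ now contradicts Lemma \ref{lem:jets}.
\end{proof}

\subsection{Two consequences}
The dual varieties in the exceptional cases are described over $\C$ in
\cite[Section 4]{COV}, and they are smaller than expected. This happens in no
other subgeneric case.

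\begin{coro}
In every characteristic, the dual variety $\sigma_r(v_d(\Pj^n))^\vee$ has
codimension $r$.
\end{coro}
\begin{proof}
By the proof of Lemma \ref{lem:terr}, the cone over the dual variety is the
closure of the image of $\cI\to R_d$. A hypersurface has finitely many nodes, so
this map has finite fibers on the dense open set where all the $a_i$ are nodes.
Hence the image has dimension $\dim\cI=N_{d,n}-r$.
\end{proof}

Since no prime is excluded in Theorem \ref{thm:main}, we also get an estimate
that is uniform over all finite fields.

\begin{coro}
There is a constant $c=c(d,n,r)$ such that, for every prime power $q$ and
independent uniformly random $a_1,\dots,a_r\in\mathbb F_q^{n+1}$, the tensor
$\sum_ia_i^{\otimes d}$ has rank $r$ and is identifiable over
$\overline{\mathbb F}_q$ with probability at least $1-c/q$.
\end{coro}
\begin{proof}
By Chevalley's theorem, the tuples for which the conclusion fails form a
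constructible subset of $\mathbb A^{r(n+1)}_{\mathbb Z}$. Write it as a finite
union of sets $\{g_1=\dots=g_k=0,\ h\ne0\}$, with integer polynomials $g_j,h$. By
Theorem \ref{thm:main}, none of these sets is dense modulo any prime $p$. So,
modulo $p$, each is empty or lies in the zero set of a nonzero $g_j$. Such a
polynomial vanishes on at most a fraction $(\deg g_j)/q$ of the
$\mathbb F_q$-points.
\end{proof}

\end{document}
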